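\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A Short Proof of Global Well-Posedness and $H^2$ Persistence for the
Primitive Equations with Topography-Adapted Thermal Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Ziane proved global well-posedness for $H^1$ data, and persistence of
$H^2$ regularity, for the viscous primitive equations in a bounded basin of
depth $h$, with heat diffusing only along the layers $z/h=\mathrm{const}$. We
give a short proof of their theorem that treats flat and varying bottoms
together. The coupled solution is a fixed point of a contraction on the whole
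time interval. One Galerkin argument gives both the $H^1$ bound and the second
vertical derivative of the temperature, without fractional Stokes regularity.
As a result, their condition $\partial_\nu h=0$ is not needed for persistence
of $H^2$ regularity. It enters only in their additional conclusion
$v\in L^2_tH^{3-\varepsilon}$, which we also prove.
\end{abstract}

\section{Introduction}

In the large-scale circulation of the ocean, the vertical momentum equation is
well approximated by hydrostatic balance. Making this replacement in the
Boussinesq system gives the primitive equations. We consider them with full
viscosity and with thermal diffusion along terrain-following layers.

Let $M\subset\mathbb R^2$ be a bounded $C^3$ domain with outward normal $\nu$,
and let $h\in C^3(\overline M)$ be positive. Put $b=\nabla_Hh/h$ and
$X^h=\nabla_H+zb\,\partial_z$, where $\nabla_H$ is the horizontal gradient. In
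$\Omega_h=\{(x,z):x\in M,\ -h(x)<z<0\}$ the equations are
\begin{equation}\label{physical}
\begin{gathered}
v_t+v\cdot\nabla_Hv+wv_z-\Delta v+\nabla_Hp+f_0v^\perp=0,\qquad
p_z+T=0,\qquad \nabla_H\cdot v+w_z=0,\\
T_t+v\cdot\nabla_HT+wT_z+(X^h)^*X^hT=0.
\end{gathered}
\end{equation}
Here $f_0$ is a constant, $v^\perp=(-v_2,v_1)$, and $*$ denotes the formal
adjoint. For constant $h$ the thermal operator is $-\Delta_H$. The boundary
conditions are
\begin{equation}\label{bc}
v_z=0,\ w=0\ \text{ on the top},\qquad v=0,\ w=0\ \text{ on the bottom},\qquad
v=0,\ T=0\ \text{ on the side}.
\end{equation}

As in \cite{WZ}, we substitute $z=h(x)\sigma$ and work on $Q=M\times I$,
$I=(-1,0)$. We keep the letter $v$ for the transformed velocity, write $\theta$
for the transformed temperature, and set $\nabla=(\nabla_H,\partial_\sigma)$.
From now on $p=p(x,t)$ is the surface pressure. By the chain rule,
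\eqref{physical} becomes
\begin{equation}\label{system}
v_t-\mathcal Lv+L_vv+\nabla_Hp+f_0v^\perp=\mathcal B\theta,\qquad
\theta_t+A_h\theta+L_v\theta=0,
\end{equation}
with the constraint $\nabla_H\cdot(h\int_Iv\,d\sigma)=0$, where
\begin{gather*}
\mathcal L=(\nabla_H-\sigma b\,\partial_\sigma)^2+h^{-2}\partial_\sigma^2,\qquad
A_h=-h^{-1}\nabla_H\cdot(h\nabla_H),\\
L_v=U\cdot\nabla,\qquad U=(v,\omega),\qquad
\omega=-\frac1h\int_{-1}^\sigma\nabla_H\cdot(hv)\,d\sigma',\\
\mathcal B\theta=h\int_0^\sigma\nabla_H\theta\,d\sigma'
+\nabla_Hh\Big(\int_0^\sigma\theta\,d\sigma'-\sigma\theta\Big).
\end{gather*}
We use the inner product $(f,g)=\int_Qhfg$, its norm $\|\cdot\|$, and
\[
\|f\|_{p,q}=\|f\|_{L^p(I;L^q(M))},\qquad [f]=\|\nabla f\|_{2,4}.
\]
The basic spaces are $\mathcal V=L^2(I;H^1_0(M))$, $V_T=H^1(Q)\cap\mathcal V$, and
\[
V=\Big\{v\in V_T^2:\ v|_{\sigma=-1}=0,\ \
\nabla_H\cdot\Big(h\int_Iv\,d\sigma\Big)=0\Big\}.
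\]
Let $H$ be the closure of $V$ in $L^2$, and let $P$ be the orthogonal
projection onto $H$. The hydrostatic Stokes operator is
$\mathcal A=-P\mathcal L$, with domain
$D(\mathcal A)=\{v\in V\cap H^2:v_\sigma|_{\sigma=0}=0\}$.

The mathematical theory of these equations begins with Lions, Temam and Wang
\cite{LTW}. Cao and Titi \cite{CT} proved that strong solutions are global.
Kukavica and Ziane \cite{KZ} obtained the same conclusion with no-slip
conditions and variable depth, and Hieber and Kashiwabara \cite{HK} gave another
approach to the no-slip bottom in a periodic layer. With only horizontal thermal
diffusion, the periodic problem was solved by Cao, Li and Titi \cite{CLT}, and
cylinders with a stress-free bottom were treated by Li and Yuan \cite{LY}. The
problem \eqref{physical}--\eqref{bc} was solved by Wang and Ziane \cite{WZ}.

We reprove their main result, \cite[Theorem~4.3]{WZ}, which contains their
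flat-bottom Theorems~2.4 and~3.1. It is stated as Theorem~\ref{thm:main} below.
There are two main simplifications.

The first concerns existence. In \cite{WZ} the coupled system is solved locally
by an iteration, using a splitting of the velocity, a joint induction and a
separate convergence estimate, and the solution is then continued. However, the
temperature energy identity bounds the buoyancy force independently of the
transporting velocity. Solving the two equations in turn therefore preserves a
fixed ball on any time interval, and the estimate that proves uniqueness makes
this map a contraction.

The second concerns higher regularity. In \cite{WZ} the bound on $T_{zz}$ rests
on $v\in L^2_tH^{11/4}$, which comes from edge regularity theory and a nonlinear
bootstrap. It also needs a second Galerkin scheme, for $T_z$, and an argument
identifying the limit of that scheme. We use instead a vertical basis that is
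orthogonal in both $L^2(I)$ and $H^k(I)$. The original Galerkin scheme then
controls $k$ vertical derivatives, and for $k=2$ it requires only
$v\in L^4_tH^2$. Thus the hypothesis $\partial_\nu h=0$ drops out of the $H^2$
theory, and the $H^{3-\varepsilon}$ bound becomes a linear consequence of it.

Several ingredients are borrowed. The basis is a one-dimensional version of
Temam's basis for the Euler equations \cite{Temam}. For $k=1$ it is the cosine
basis used in \cite{HSW,WZ}. The exponential weight in the contraction is
Bielecki's \cite{Bielecki}. From \cite{WZ} we keep the treatment of buoyancy as
an $L^2$ force, the argument of Proposition~\ref{prop:time}, and the reflection
and averaging steps in Lemmas~\ref{lem:average}--\ref{lem:stokes}. The averaging
goes back to \cite{Ziane}. The velocity theorem of \cite{KZ} is quoted without
proof in \cite{WZ}. We include a short proof, modelled on \cite{KZ,HK}, so that
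we rely only on classical linear results.

Section~\ref{sec:existence} proves global well-posedness,
Section~\ref{sec:H2} proves the higher regularity, and Section~\ref{sec:physical}
returns to $\Omega_h$. Appendix~\ref{app:tools} contains the quoted facts
(F1)--(F5), the product estimates and the elliptic lemmas.
Appendix~\ref{app:velocity} proves the velocity theorem.

\section{Construction of Global Strong Solutions}\label{sec:existence}

Fix an arbitrary $\tau>0$. A subscript $t$ on a function space refers to the
interval $[0,\tau]$. Constants may depend on $M,h,f_0,\tau$. Set
\[
\mathcal X=C_tV\cap L^2_tD(\mathcal A)\cap H^1_tH,\qquad
\mathcal Y=\{\theta\in L^\infty_tV_T\cap H^1_tL^2:\ \nabla_H\theta\in L^2_tH^1\}.
\]
By \eqref{bracket}, the norms of $\mathcal X$ and $\mathcal Y$ control $[v]$ and
$[\theta]$ in $L^4(0,\tau)$.

\begin{definition}
The \emph{residual} of $(v,\theta)\in\mathcal X\times\mathcal Y$ is
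\[
R(v,\theta)=\big(v_t+\mathcal Av+P(L_vv+f_0v^\perp-\mathcal B\theta),\ \
\theta_t+A_h\theta+L_v\theta\big).
\]
It belongs to $L^2_tL^2$ by Lemma~\ref{lem:products}. The pair is a
\emph{strong solution} if $R(v,\theta)=0$. By (F1), this means that
\eqref{system} holds almost everywhere for some $p\in L^2_tH^1(M)$.
\end{definition}

\begin{theorem}\label{thm:H1}
For every $(v_0,\theta_0)\in V\times V_T$ there is exactly one strong solution on
$[0,\tau]$ with these initial data. It depends continuously on the data in the
$L^2$ norm.
\end{theorem}

We first solve the two equations separately.

\begin{lemma}[The forced velocity equation, \cite{KZ}]\label{lem:velocity}
For $v_0\in V$ and $F\in L^2_tL^2$ there is a unique $v\in\mathcal X$ such that
\[
v_t+\mathcal Av+P(L_vv+f_0v^\perp)=PF,\qquad v(0)=v_0.
\]
The map $(v_0,F)\mapsto v$ sends bounded sets to bounded sets.
\end{lemma}

The proof is in Appendix~\ref{app:velocity}.

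\begin{lemma}[The temperature equation]\label{lem:temperature}
For $v\in\mathcal X$ and $\theta_0\in V_T$ there is a unique
$\theta\in\mathcal Y$ with $\theta_t+A_h\theta+L_v\theta=0$ and
$\theta(0)=\theta_0$. It satisfies
\begin{equation}\label{energy}
\|\theta(t)\|^2+2\int_0^t\|\nabla_H\theta\|^2=\|\theta_0\|^2,
\end{equation}
and the map $(v,\theta_0)\mapsto\theta$ sends bounded sets to bounded sets. If
also $v\in L^4_tH^2$ and $\theta_0\in H^2$, then
$\theta_{\sigma\sigma}\in L^\infty_tL^2\cap L^2_t\mathcal V$.
\end{lemma}

\begin{proof}
Since $(L_v\theta,\theta)=0$, every solution in $\mathcal Y$ satisfies
\eqref{energy}. By linearity this gives uniqueness. Take $k=1$ for the
existence statement and $k=2$ for the last statement, and put
\[
(f,g)_{(k)}=\sum_{j=0}^k(\partial_\sigma^jf,\partial_\sigma^jg).
\]

\emph{The basis.} The embedding $H^k(I)\subset L^2(I)$ is compact and dense.
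Hence $L^2(I)$ has an orthonormal basis $(e_n)$ such that
\[
(e_n,g)_{H^k(I)}=\mu_n(e_n,g)_{L^2(I)}\qquad\text{for all }g\in H^k(I).
\]
No boundary condition is imposed on $g$. Each $e_n$ solves an ordinary
differential equation with constant coefficients, so it is smooth on
$\overline I$. Let $\phi_i\in H^3(M)\subset C^1(\overline M)$ be the Dirichlet
eigenfunctions of $A_h$, and let $\Pi_N$ be the orthogonal projection, for
$(\cdot,\cdot)$, onto $E_N=\operatorname{span}\{\phi_ie_n:i,n\le N\}$. It
commutes with $A_h$. For $g\in H^k(I;L^2(M))$ we have
$(g,\phi_ie_n)_{(k)}=\mu_n(g,\phi_ie_n)$. Therefore $\Pi_N$ is also orthogonal
for $(\cdot,\cdot)_{(k)}$.

\emph{The estimate.} Let $f=\theta_N:[0,\tau]\to E_N$ solve the linear system
\[
f_t+A_hf+\Pi_NL_vf=0,\qquad f(0)=\Pi_N\theta_0,
\]
and set
\[
\mathcal E=\|\nabla_Hf\|^2+\|f\|_{(k)}^2,\qquad
\mathcal D=\|A_hf\|^2+\|\nabla_Hf\|_{(k)}^2.
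\]
Then $\mathcal E(0)\le C\|\theta_0\|_{H^k}^2$. By \eqref{U},
$L_vf\in H^k(I;L^2(M))$ for almost every $t$, so
\[
\tfrac12\mathcal E'+\mathcal D=-(L_vf,A_hf)-(L_vf,f)_{(k)}.
\]
From (F2), \eqref{slices}, \eqref{bracket} and the horizontal Poincar\'e
inequality,
\[
[f]+\sum_{j\le k}\|\partial_\sigma^jf\|_{2,4}\le C(\mathcal E\mathcal D)^{1/4}.
\]
Hence $|(L_vf,A_hf)|\le C[v]\mathcal E^{1/4}\mathcal D^{3/4}$ by
\eqref{transport}. In $(L_vf,f)_{(k)}$ the terms
$(L_v\partial_\sigma^jf,\partial_\sigma^jf)$ vanish. What remains is
\[
(U_\sigma\cdot\nabla f,f_\sigma)\qquad\text{and, if }k=2,\qquad
2(U_\sigma\cdot\nabla f_\sigma,f_{\sigma\sigma})
+(U_{\sigma\sigma}\cdot\nabla f,f_{\sigma\sigma}).
\]
In each of these three terms, measure the last factor in $\|\cdot\|_{2,4}$.
Measure $U_\sigma$, $U_\sigma$ and $\nabla f$, respectively, in
$\|\cdot\|_{\infty,4}\le C\|\cdot\|_{H^1}$, and the remaining factor in $L^2$.
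Since $\|U_\sigma\|_{H^1}\le C\|v\|_{H^2}$, this gives
\[
|(L_vf,f)_{(k)}|\le C\|v\|_{H^2}\|f\|_{H^k}(\mathcal E\mathcal D)^{1/4}.
\]
We have $\|f\|_{H^k}^2\le C\mathcal E$ if $k=1$, and
$\|f\|_{H^k}^2\le C\mathcal D$ if $k=2$. In both cases Young's inequality yields
\[
\mathcal E'+\mathcal D\le C\big(1+[v]^4+\|v\|_{H^2}^{2k}\big)\mathcal E.
\]
The coefficient is integrable. Thus $\sup\mathcal E+\int_0^\tau\mathcal D$ is
bounded uniformly in $N$. So is $\|f_t\|_{L^2_tL^2}$, because
$\|f_t\|\le\|A_hf\|+C[v][f]$.

\emph{The limit.} Along a subsequence, $\theta_N\rightharpoonup\theta$ in
$H^1_tL^2$, $A_h\theta_N\rightharpoonup A_h\theta$ in $L^2_tL^2$, and
$\nabla\theta_N\rightharpoonup\nabla\theta$ in $L^4_tL^2(I;L^4(M))$. By
linearity and \eqref{transport}, $L_v\theta_N\rightharpoonup L_v\theta$ in
$L^2_tL^2$. Hence $\theta$ solves the problem and inherits the bounds. By
uniqueness, both values of $k$ give the same $\theta$.
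\end{proof}

The next estimate gives existence, uniqueness, and the bounds on time
derivatives.

\begin{proposition}[Stability]\label{prop:stability}
Let $(v,\theta)$ and $(\tilde v,\tilde\theta)$ be any two elements of
$\mathcal X\times\mathcal Y$. Put $u=v-\tilde v$,
$\vartheta=\theta-\tilde\theta$, $y=\|u\|^2+\|\vartheta\|^2$ and
$r=\|R(v,\theta)-R(\tilde v,\tilde\theta)\|$. Then, for $t\le\tau$,
\begin{equation}\label{stability}
\sup_{[0,t]}y+\int_0^t\big(\|u\|_{H^1}^2+\|\nabla_H\vartheta\|^2\big)
\le C_*\Big(y(0)+\Big(\int_0^tr\Big)^2\Big),
\end{equation}
where $C_*$ depends on the two pairs only through an upper bound for
$\|\tilde v\|_{\mathcal X}+\|\tilde\theta\|_{\mathcal Y}$.
\end{proposition}

\begin{proof}
Let $d=\|\mathcal A^{1/2}u\|^2+\|\nabla_H\vartheta\|^2$. The transport terms
differ by $L_vu+L_u\tilde v$ and $L_v\vartheta+L_u\tilde\theta$. Test the
difference of the residuals with $(u,\vartheta)$. By Lemma~\ref{lem:products},
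\begin{align*}
\tfrac12y'+d&\le-(L_u\tilde v,u)-(L_u\tilde\theta,\vartheta)
+(\mathcal B\vartheta,u)+ry^{1/2}\\
&\le C([\tilde v]+[\tilde\theta])\,d^{3/4}y^{1/4}+Cd^{1/2}y^{1/2}+ry^{1/2}.
\end{align*}
Thus $y'+d\le C(1+[\tilde v]^4+[\tilde\theta]^4)y+2ry^{1/2}$. Apply Gronwall's
inequality, bound $\int_0^try^{1/2}$ by $\sup_{[0,t]}y^{1/2}\int_0^tr$, and
absorb the supremum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H1}]
Uniqueness and continuous dependence are the case $r=0$ of \eqref{stability}.
For existence, consider the closed ball
\[
\mathcal K=\Big\{\psi\in L^2_t\mathcal V:\
2\int_0^\tau\|\nabla_H\psi\|^2\le\|\theta_0\|^2\Big\}.
\]
For $\psi\in\mathcal K$, let $v$ be given by Lemma~\ref{lem:velocity} with
$F=\mathcal B\psi$, and then let $\theta$ be given by
Lemma~\ref{lem:temperature}. By \eqref{energy}, $\theta\in\mathcal K$. By
\eqref{buoyancy} and the two lemmas, $(v,\theta)$ stays in a fixed bounded
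subset of $\mathcal X\times\mathcal Y$. Its residual is
$(P\mathcal B(\psi-\theta),0)$, so it suffices to find a fixed point of
$\psi\mapsto\theta$.

Let $\tilde\psi\mapsto\tilde\theta$. Put $\alpha=\|\nabla_H(\psi-\tilde\psi)\|$
and $\beta=\|\nabla_H(\theta-\tilde\theta)\|$, both extended by zero for
$t>\tau$. By \eqref{stability} and \eqref{buoyancy},
\[
\int_0^t\beta^2\le C\Big(\int_0^t(\alpha+\beta)\Big)^2\qquad(t>0),
\]
with $C$ independent of $\psi$ and $\tilde\psi$. Write
$|g|_\lambda=\|e^{-\lambda t}g\|_{L^2(0,\infty)}$. Young's convolution
inequality gives $|\int_0^tg|_\lambda\le\lambda^{-1}|g|_\lambda$. Multiplying by
$2\lambda e^{-2\lambda t}$ and integrating, we obtain
\[
|\beta|_\lambda^2\le2C\lambda^{-1}|\alpha+\beta|_\lambda^2.
\]
For large $\lambda$ this implies $|\beta|_\lambda\le\frac12|\alpha|_\lambda$.
The map is therefore a contraction of $\mathcal K$ in an equivalent norm of
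$L^2_t\mathcal V$.
\end{proof}

\section{Persistence of $H^2$ Regularity}\label{sec:H2}

In this section $(v,\theta)$ is the solution of Theorem~\ref{thm:H1}, and
constants may depend on it.

\begin{theorem}\label{thm:H2}
If $v_0\in D(\mathcal A)$ and $\theta_0\in H^2\cap V_T$, then
\[
v,\theta\in L^\infty_tH^2\cap C_tH^1,\qquad v_t,\theta_t\in L^2_tH^1,\qquad
\nabla_H\theta\in L^2_tH^2.
\]
If in addition $\partial_\nu h=0$ on $\partial M$, then
$v\in L^2_tH^{3-\varepsilon}$ for every $\varepsilon\in(0,1)$.
\end{theorem}

We prove this in three propositions, under the stated assumptions on the data.

\begin{proposition}\label{prop:time}
We have $v_t\in L^\infty_tL^2\cap L^2_tH^1$, $\theta_t\in L^2_t\mathcal V$, and
$v\in L^\infty_tH^2$.
\end{proposition}

\begin{proof}
The solution exists on $[0,\tau+1]$. The constant pair $(v_0,\theta_0)$ belongs
to $\mathcal X\times\mathcal Y$, and its residual is a fixed element of $L^2$.
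Comparing it with the solution in \eqref{stability} gives
\[
\|v(\eta)-v_0\|^2+\|\theta(\eta)-\theta_0\|^2\le C\eta^2\qquad(0<\eta<1).
\]
Now apply \eqref{stability} to the solutions $(v,\theta)(\cdot+\eta)$ and
$(v,\theta)$, divide by $\eta^2$, and let $\eta\to0$. This proves the assertions
about $v_t$ and $\theta_t$.

By (F5), $v\in L^2_tH^2\cap H^1_tH^1\subset C_tH^{3/2}$. Since
$H^{1/2}(M)\subset L^4(M)$, the quantity $[v]$ is bounded in time. Hence so is
\[
\|v\|_{H^2}\le C\|\mathcal Av\|
\le C\big(\|v_t\|+[v]^2+\|v\|+\|\nabla_H\theta\|\big).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:theta}
We have $\theta_t\in L^2_tH^1$, $\nabla_H\theta\in L^2_tH^2$, and
$\theta\in L^\infty_tH^2$.
\end{proposition}

\begin{proof}
The last part of Lemma~\ref{lem:temperature} now applies. It gives
$\theta_{\sigma\sigma}\in L^\infty_tL^2\cap L^2_t\mathcal V$, and so
$\theta\in L^2_tH^2$. Since $v\in L^\infty_tH^2$, the norms of $v$, $\omega$ and
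$U$ that appear below are bounded in time, by \eqref{U} and the Sobolev
embeddings.

Differentiate the transport term vertically:
\[
\|\partial_\sigma(L_v\theta)\|\le C\big(\|U_\sigma\|_{L^4}\|\nabla\theta\|_{L^4}
+\|v\|_{L^\infty}\|\nabla_H\theta_\sigma\|
+\|\omega\|_{\infty,4}\|\theta_{\sigma\sigma}\|_{2,4}\big)\in L^2(0,\tau).
\]
Thus $q=\theta_\sigma\in L^2_t\mathcal V$ is a weak solution of
$q_t+A_hq=-\partial_\sigma(L_v\theta)\in L^2_tL^2$. Its initial value
$\partial_\sigma\theta_0$ lies in $\mathcal V=D(A_h^{1/2})$. By (F4) and (F2),
\[
\theta_{\sigma t}\in L^2_tL^2,\qquad \theta_\sigma\in L^2_tL^2(I;H^2(M)).
\]
With Proposition~\ref{prop:time}, this gives $\theta_t\in L^2_tH^1$.

Next differentiate it horizontally, and use $H^2(M)\subset L^\infty\cap W^{1,4}$:
\[
\|\nabla_H(L_v\theta)\|\le C\big(\|v\|_{H^2}\|\theta\|_{H^2}
+\|\nabla_H\omega\|_{\infty,2}\|\theta_\sigma\|_{2,\infty}
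+\|\omega\|_{\infty,4}\|\nabla_H\theta_\sigma\|_{2,4}\big)\in L^2(0,\tau).
\]
Hence $A_h\theta=-\theta_t-L_v\theta\in L^2_tL^2(I;H^1(M))$, and (F2) gives
$\theta\in L^2_tL^2(I;H^3(M))$.

We have shown that $\partial_\sigma^j\theta\in L^2_tL^2(I;H^{3-j}(M))$ for
$j=0,1,2$, so $\nabla_H\theta\in L^2_tH^2$. As $\nabla_H\theta\in H^1_tL^2$,
(F5) gives $\nabla_H\theta\in C_tH^1$. Together with
$\theta_{\sigma\sigma}\in L^\infty_tL^2$, this proves $\theta\in L^\infty_tH^2$.
\end{proof}

\begin{proposition}\label{prop:fractional}
If $\partial_\nu h=0$, then $v\in L^2_tH^{2+a}$ for every $a\in(0,1)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:time}, \eqref{buoyancy} and \eqref{fracproduct},
\[
-\mathcal Lv+\nabla_Hp=\mathcal B\theta-v_t-L_vv-f_0v^\perp\in L^2_tH^a.
\]
Apply Lemma~\ref{lem:stokes} at almost every time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H2}]
Combine the three propositions with the embedding $H^1_tH^1\subset C_tH^1$.
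\end{proof}

\section{Flat and Varying Bottoms in Physical Variables}\label{sec:physical}

Let $V_h$ and $V_{T,h}$ be the spaces on $\Omega_h$ that correspond to $V$ and
$V_T$ under $z=h\sigma$. In this section all Sobolev spaces are taken on
$\Omega_h$.

\begin{theorem}\label{thm:main}
Let $M$ be a bounded $C^3$ domain and let $h\in C^3(\overline M)$ be positive.
\begin{enumerate}
\item[(i)] For $(v_0,T_0)\in V_h\times V_{T,h}$, the problem
\eqref{physical}--\eqref{bc} has a unique global strong solution, which depends
continuously on the data in $L^2$. On every finite time interval,
\[
v\in L^\infty_tH^1\cap L^2_tH^2,\qquad T\in L^\infty_tH^1,\qquad
X^hT\in L^2_tH^1,\qquad v_t,T_t\in L^2_tL^2.
\]
\item[(ii)] If also $v_0,T_0\in H^2$ and $\partial_zv_0=0$ on the top, then
\[
v,T\in L^\infty_tH^2\cap C_tH^1,\qquad X^hT\in L^2_tH^2,\qquad
v_t,T_t\in L^2_tH^1.
\]
\item[(iii)] If, in addition to the hypotheses of (ii), $\partial_\nu h=0$ on
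$\partial M$, then $v\in L^2_tH^{3-\varepsilon}$ for every
$\varepsilon\in(0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $(x,\sigma)\mapsto(x,h(x)\sigma)$ is a $C^3$ diffeomorphism of
$\overline Q$ onto $\overline{\Omega_h}$, independent of time. It preserves
$H^s$ for $0\le s\le3$, and $X^hT$ corresponds to $\nabla_H\theta$. Apply
Theorems~\ref{thm:H1} and~\ref{thm:H2} for every $\tau$. By uniqueness, the
solutions on different intervals agree.
\end{proof}

For constant depth, $X^h=\nabla_H$ and $\partial_\nu h=0$, so we recover
\cite[Theorems~2.4 and~3.1]{WZ}. For variable depth we recover
\cite[Theorem~4.3]{WZ}, where part (ii) is proved only under the hypothesis of
part (iii).

\appendix
\section{Analytic Tools}\label{app:tools}

Besides the Sobolev, trace and interpolation theorems, we use the following
linear facts.
\begin{enumerate}
\item[(F1)] (\cite{Ziane}; see also \cite[Theorem~2.1]{GRR}.) The kernel of $P$
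is $\nabla_HH^1(M)$. The operator $\mathcal A$ is self-adjoint and positive
definite in $H$, with $D(\mathcal A^{1/2})=V$ and
$\|v\|_{H^2}\le C\|\mathcal Av\|$.

\item[(F2)] (\cite[Chapter~8]{GT}, \cite[Chapters~III--IV]{Galdi}, and
interpolation.) On $M$ the following hold for $0\le s\le1$. If $g\in H^1_0$,
then $\|g\|_{H^{2+s}}\le C\|\Delta_Hg\|_{H^s}$, and likewise with $A_h$ in place
of $\Delta_H$. If $m\in H^1_0$ is divergence free and
$-\Delta_Hm+\nabla_H\pi=g$, then $\|\nabla_H\pi\|_{H^s}\le C\|g\|_{H^s}$. If
$\pi\in L^2$ has mean zero, then $\|\pi\|_{L^2}\le C\|\nabla_H\pi\|_{H^{-1}}$.

\item[(F3)] (\cite{Adolfsson}.) On a bounded Lipschitz domain with a uniform
exterior ball condition, $g\in H^1_0$ and $\Delta g\in L^2$ imply
$\|g\|_{H^2}\le C\|\Delta g\|_{L^2}$.

\item[(F4)] (\cite{LM}.) Let $\Lambda$ be self-adjoint and positive definite in
a Hilbert space $\mathcal H$, and let $B$ be bounded. For
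$g\in L^2_t\mathcal H$ and $q_0\in D(\Lambda^{1/2})$, the problem
$q_t+\Lambda q+Bq=g$, $q(0)=q_0$, has a unique weak solution in
$L^2_tD(\Lambda^{1/2})$. It lies in $L^2_tD(\Lambda)\cap H^1_t\mathcal H$. Every
$q$ in this space belongs to $C_tD(\Lambda^{1/2})$ and satisfies
$\frac d{dt}\|\Lambda^{1/2}q\|^2=2(q_t,\Lambda q)$. These norms of the solution
are at most $C(\|\Lambda^{1/2}q_0\|+\|g\|_{L^2_t\mathcal H})$, with the same $C$
on shorter intervals.

\item[(F5)] (\cite{LM}.) For a bounded interval $I'$ and $s\ge0$,
\[
H^s(M\times I')=L^2(I';H^s(M))\cap H^s(I';L^2(M)).
\]
For $s=0,1$ we have $L^2_tH^2\cap H^1_tH^s\subset C_tH^{1+s/2}$. On $M$ and on
$I'$, $[L^2,H^1_0]_s\subset H^s$ for $0<s<1$, with equality if $s<\frac12$.
\end{enumerate}

\begin{lemma}[Product estimates]\label{lem:products}
Let $v\in V\cap H^2$, and let $f\in V_T$ satisfy $\nabla_Hf\in H^1$. Then
$f_\sigma\in\mathcal V$, and $(L_vg,g)=0$ for all $g\in H^1$. For
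$\psi\in\mathcal V$, $0<a<1$, and any $g$ for which the right side is finite,
\begin{gather}
\|g\|_{2,4}^2\le C\|g\|(\|g\|+\|\nabla_Hg\|),\qquad
\|g\|_{\infty,4}\le C\|g\|_{H^1},\label{slices}\\
\|f\|_{H^1}\le C\|\nabla_Hf\|_{H^1},\qquad
[f]^2\le C\|f\|_{H^1}\|\nabla_Hf\|_{H^1},\label{bracket}\\
\|U\|_{\infty,2}\le C\|v\|_{H^1},\quad \|U\|_{\infty,4}\le C[v],\quad
\|U_\sigma\|_{H^1}+\|U\|_{H^1(I;H^1(M))}\le C\|v\|_{H^2},\label{U}\\
\|L_vf\|\le C[v][f],\qquad
|(L_vf,g)|\le C\|v\|_{H^1}[f]\,\|g\|_{2,4},\label{transport}\\
\|\mathcal B\psi\|\le C\|\nabla_H\psi\|,\qquad
\|\mathcal Bf\|_{H^1}\le C\|\nabla_Hf\|_{H^1},\label{buoyancy}\\
\|L_vv\|_{H^a}\le C_a\|v\|_{H^2}^2.\label{fracproduct}
\end{gather}
\end{lemma}

\begin{proof}
The first bound in \eqref{slices} is Ladyzhenskaya's inequality on each slice.
The second follows from
$\sup_\sigma\int_Mg^4\le\int_Q(g^4+4|g|^3|g_\sigma|)$ and $H^1\subset L^6$. The
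function $f\in H^1(I;H^1(M))$ takes values in the closed subspace $H^1_0(M)$, so
$f_\sigma\in\mathcal V$. Poincar\'e's inequality and \eqref{slices} then give
\eqref{bracket}.

Since $U=0$ at $\sigma=-1$ and
$U_\sigma=(v_\sigma,-\nabla_H\cdot v-b\cdot v)$, integration in $\sigma$ gives
\eqref{U}. H\"older's inequality gives \eqref{transport}. The field $hU\in H^1$
is divergence free and tangent to $\partial Q$. Thus $(L_vg,g)=0$ for smooth
$g$, and by density for $g\in H^1$. The bounds \eqref{buoyancy} follow from the
formula for $\mathcal B$ and Poincar\'e's inequality.

For \eqref{fracproduct}, fix $g\in H^1$ and $0<\delta<1$. Multiplication
$\varphi\mapsto\varphi g$ maps
\[
H^1(I;H^{1/2}(M))\to L^2(Q),\qquad H^1(I;H^{1+\delta}(M))\to H^1(Q),
\]
with norms at most $C_\delta\|g\|_{H^1}$. Indeed,
$\|\varphi g\|\le C\|\varphi\|_{\infty,4}\|g\|_{2,4}$ and
\[
\|\nabla(\varphi g)\|\le C\big(\|\varphi\|_{L^\infty}\|\nabla g\|
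+\|\varphi_\sigma\|_{2,\infty}\|g\|_{\infty,2}
+\|\nabla_H\varphi\|_{\infty,2/(1-\delta)}\|g\|_{2,2/\delta}\big).
\]
By interpolation it maps $H^1(I;H^1(M))$ into $H^{1/(1+2\delta)}(Q)$. Apply this
to the components of $U$ and $\nabla v$, with $\delta$ small.
\end{proof}

\begin{lemma}[The depth integral]\label{lem:average}
Let $v\in D(\mathcal A)$, $m=h\int_Iv\,d\sigma$ and
$\kappa=(1+|\nabla_Hh|^2)/h$. Then $m\in H^2\cap H^1_0(M)$ is divergence free,
and
\begin{equation}\label{average}
h\int_I\mathcal Lv\,d\sigma=\Delta_Hm-\kappa\,v_\sigma|_{\sigma=-1}.
\end{equation}
If $p\in H^1(M)$ and $-\Delta_Hm+h\nabla_Hp=g$, then for $0\le s\le1$
\begin{equation}\label{pressure}
\|\nabla_Hp\|_{H^s(M)}\le C\big(\|g\|_{H^s(M)}+\|v\|_{H^1}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $D_i=\partial_i-\sigma b_i\partial_\sigma$. Integration by parts gives
\[
h\int_ID_if\,d\sigma
=\partial_i\Big(h\int_If\,d\sigma\Big)-\partial_ih\,f|_{\sigma=-1}.
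\]
Apply this to $f=v$ and to $f=D_iv$, whose bottom traces are $0$ and
$b_iv_\sigma$. Adding the contribution of $h^{-2}v_{\sigma\sigma}$ gives
\eqref{average}.

Normalize $p$ to have mean zero. By the last part of (F2),
$\|p\|_{L^2}\le C(\|g\|_{L^2}+\|m\|_{H^1})$. Now apply the Stokes estimate in
(F2) to $-\Delta_Hm+\nabla_H(hp)=g+p\nabla_Hh$, first with exponent $0$ and then
with exponent $s$.
\end{proof}

The last two lemmas are used only for the $H^{3-\varepsilon}$ bound. The first
replaces the edge regularity theory quoted in \cite{WZ} by separation of
variables.

\begin{lemma}[Right-angle edges]\label{lem:edge}
Assume $\partial_\nu h=0$ and $0<s<1$. Let $g\in H^2(\Omega_h)$ vanish on the
bottom and the side, with $g_z=0$ on the top. If $\Delta g\in H^s$, then
$\|g\|_{H^{2+s}}\le C(\|\Delta g\|_{H^s}+\|g\|_{H^2})$.
\end{lemma}

\begin{proof}
Each step below comes with the corresponding norm bound. Reflect $g$ evenly
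across $z=0$. This preserves $g\in H^2$ and $\Delta g\in H^s$. Multiply by a
smooth cutoff in $z$, equal to $1$ for $z\le0$ and to $0$ for
$z\ge\frac12\min h$, and extend upwards by zero. In the coordinates $x$ and
$y=z+h(x)$ we obtain $u\in H^2\cap H^1_0(Z)$, where $Z=M\times(0,2\max h)$. It
satisfies $\mathcal Su\in H^s(Z)$, where
\[
\mathcal S=\Delta_H+\varrho\,\partial_y^2+2X\partial_y+(\Delta_Hh)\partial_y,
\qquad \varrho=1+|\nabla_Hh|^2,\qquad X=\nabla_Hh\cdot\nabla_H,
\]
is the Laplacian in these coordinates. It suffices to show $u\in H^{2+s}(Z)$.

\emph{The mixed term.} In the original coordinates $Z$ is a Lipschitz domain
and an intersection of $C^2$ domains, so (F3) applies to $\mathcal S$. Because
$\partial_\nu h=0$, the field $X$ is tangent to every face of $Z$. Thus
$\varphi\in H^2\cap H^1_0$ implies $X\varphi\in H^1_0$. If also
$\mathcal S\varphi\in H^1$, then
\[
\mathcal SX\varphi=X\mathcal S\varphi+[\mathcal S,X]\varphi\in L^2,
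\]
since the commutator has order two and bounded coefficients. By (F3),
$X\varphi\in H^2$. Hence the map $\mathcal S\varphi\mapsto X\varphi_y$ is
bounded on $L^2$ and on $H^1$, and therefore on $H^s$. We conclude that
\[
F:=\Lambda_1u+\Lambda_2u\in H^s(Z),\qquad
\Lambda_1=-\varrho^{-1}\Delta_H,\quad\Lambda_2=-\partial_y^2.
\]

\emph{Separation of variables.} The weight $\varrho$ depends only on $x$. With
Dirichlet conditions, $\Lambda_1$ and $\Lambda_2$ are therefore self-adjoint and
positive in $L^2(Z;\varrho\,dx\,dy)$, with a common basis of product
eigenfunctions. By extension and Fourier transform,
$H^s(Z)\subset H^{s/2}_yH^{s/2}_x$. Since $s/2<\frac12$, (F5) identifies the
latter space with $D((\Lambda_1\Lambda_2)^{s/4})$. For positive $\lambda,\mu$,
\[
\frac{\lambda^{s/2}\mu}{\lambda+\mu}\le(\lambda\mu)^{s/4}.
\]
Consequently $\Lambda_2u\in D(\Lambda_1^{s/2})\subset L^2_yH^s_x$. Then
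$\Lambda_1u=F-\Lambda_2u\in L^2_yH^s_x$, and (F2) gives $u\in L^2_yH^{2+s}_x$.
Exchanging the two operators gives $u\in H^{2+s}_yL^2_x$. By (F5),
$u\in H^{2+s}(Z)$.
\end{proof}

\begin{lemma}\label{lem:stokes}
Assume $\partial_\nu h=0$ and $0<a<1$. If $v\in D(\mathcal A)$, $p\in H^1(M)$
and $f=-\mathcal Lv+\nabla_Hp\in H^a(Q)$, then
$\|v\|_{H^{2+a}}\le C_a\|f\|_{H^a}$.
\end{lemma}

\begin{proof}
By (F1), $\|v\|_{H^2}\le C\|f\|$. By \eqref{average},
\[
-\Delta_Hm+h\nabla_Hp=h\int_If\,d\sigma-\kappa\,v_\sigma|_{\sigma=-1}.
\]
Let $0<s\le a$. The trace theorem and \eqref{pressure} bound
$\|\nabla_Hp\|_{H^s}$ by $C(\|f\|_{H^s}+\|v\|_{H^{3/2+s}})$.
Lemma~\ref{lem:edge}, applied to $-\mathcal Lv=f-\nabla_Hp$ in physical
coordinates, then gives
\[
\|v\|_{H^{2+s}}\le C\big(\|f\|_{H^s}+\|v\|_{H^{3/2+s}}\big)
\]
whenever the right side is finite. Use this with $s=\min(a,\frac12)$ and then
with $s=a$.
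\end{proof}

\section{A Priori Estimates for the Forced Velocity Equation}\label{app:velocity}

We prove Lemma~\ref{lem:velocity}. Following \cite{HK}, we add a pressure
estimate, an estimate for $v_\sigma$ and an $L^4$ estimate. As in \cite{KZ}, we
work with $v$ itself and do not subtract its vertical mean.

\medskip\noindent\textbf{Step 1. Local existence and uniqueness.}
Let $W=\{v\in V:[v]<\infty\}$, a Banach space with norm $[\,\cdot\,]$. Use (F4)
to invert $\partial_t+\mathcal A+f_0P(\cdot)^\perp$. The equation becomes
$v=v^{\rm lin}+\mathcal Q(v,v)$, where $v^{\rm lin}\in\mathcal X$ solves the
linear problem. By \eqref{transport} and \eqref{bracket}, the bilinear map
$\mathcal Q$ is bounded on $L^4(0,\delta;W)$, uniformly for $\delta\le\tau$. The
norm of $v^{\rm lin}$ in this space tends to zero with $\delta$. The contraction
principle gives a local solution, which has the regularity of $\mathcal X$ by
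(F4). Any two solutions are small in $L^4W$ on short intervals, so the same
bound gives uniqueness.

It remains to bound the $\mathcal X$ norm on $[0,t]$, uniformly for $t$ in the
interval of existence. By (F4), $v$ then has a limit in $V$ at the end of that
interval, so the solution extends to $[0,\tau]$.

From now on constants may depend on upper bounds for $\|v_0\|_{H^1}$ and
$\|F\|_{L^2_tL^2}$. With $G=F-f_0v^\perp$ the equation is
\begin{equation}\label{forced}
v_t-\mathcal Lv+L_vv+\nabla_Hp=G.
\end{equation}
Testing with $v$ bounds $\sup\|v\|$ and the time integral of
$\gamma=1+\|G\|^2+\|v\|_{H^1}^2$. Set
\[
\rho=|v|^2,\qquad J=\big\||v||\nabla v|\big\|,\qquad K=\|\nabla v_\sigma\|.
\]
Poincar\'e's inequality gives $\|\rho\|_{H^1}\le CJ$ and
$\|v_\sigma\|_{H^1}\le CK$.

\medskip\noindent\textbf{Step 2. The pressure.}
Multiply \eqref{forced} by $h$ and integrate in $\sigma$. By \eqref{average},
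\[
m_t-\Delta_Hm+h\nabla_Hp=g:=h\int_I(G-v\cdot\nabla_Hv+\omega_\sigma v)\,d\sigma
-\kappa\,v_\sigma|_{\sigma=-1}.
\]
Since $|\omega_\sigma|\le C(|\nabla v|+|v|)$ and $v_\sigma=0$ on the top,
\[
\|g\|_{L^2(M)}^2\le C\big(\|G\|^2+J^2+\|v_\sigma\|K\big).
\]
Test with $m_t/h$ in $L^2(M)$. The pressure term is $(\nabla_Hp,v_t)=0$. For
$\mu=\int_Mh^{-1}|\nabla_Hm|^2$, the chain rule in (F4) gives
\[
\mu'+c\|m_t\|_{L^2(M)}^2\le C\big(\|g\|_{L^2(M)}^2+\|v\|_{H^1}^2\big).
\]
Now apply \eqref{pressure} with $s=0$ and right side $g-m_t$. We obtain
\begin{equation}\label{B-pressure}
\mu'+c\|\nabla_Hp\|^2\le C\big(J^2+\gamma+\gamma^{1/2}K\big).
\end{equation}

\medskip\noindent\textbf{Step 3. The vertical derivative.}
Test \eqref{forced} with $-v_{\sigma\sigma}$. By (F4),
$(v_t,-v_{\sigma\sigma})=\frac12\frac d{dt}\|v_\sigma\|^2$. Up to first-order
terms with bounded coefficients, $\mathcal L$ equals
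\[
-A_h-2\sigma b\cdot\nabla_H\partial_\sigma+(h^{-2}+\sigma^2|b|^2)\partial_\sigma^2.
\]
Expand $v=\sum_ia_i(\sigma)\phi_i(x)$ in the eigenfunctions of $A_h$. Since
$a_i(-1)=a_i'(0)=0$, we get
$(-A_hv,v_{\sigma\sigma})=\|\nabla_Hv_\sigma\|^2$. Hence
\[
(\mathcal Lv,v_{\sigma\sigma})\ge
\|(\nabla_H-\sigma b\,\partial_\sigma)v_\sigma\|^2
+\|h^{-1}v_{\sigma\sigma}\|^2-C\|v\|_{H^1}K\ge cK^2-C\gamma.
\]
Integrating by parts, first in $\sigma$ and then in $x$, gives
\[
(\omega v_\sigma,v_{\sigma\sigma})
=\tfrac12\int_Q\nabla_H\cdot(hv)\,|v_\sigma|^2
=-(v\cdot\nabla_Hv_\sigma,v_\sigma).
\]
Thus $|(L_vv,v_{\sigma\sigma})|\le CJK$. The other terms are at most
$(\|G\|+\|\nabla_Hp\|)K$. Therefore
\begin{equation}\label{B-vertical}
\frac d{dt}\|v_\sigma\|^2+cK^2\le C\big(J^2+\|\nabla_Hp\|^2+\gamma\big).
\end{equation}

\medskip\noindent\textbf{Step 4. The $L^4$ norm.}
Test \eqref{forced} with $\rho v$, which is continuous in time with values in
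$L^2$. The transport term vanishes, and $(-\mathcal Lv,\rho v)\ge cJ^2$. The
force satisfies
\[
|(G,\rho v)|\le C\|G\|\|\rho\|_{L^3}^{3/2}\le C\|G\|\|\rho\|^{3/4}J^{3/4}.
\]
Since $p$ is independent of $\sigma$, \eqref{slices} and the bound on $\|v\|$
give
\[
|(\nabla_Hp,\rho v)|\le C\|\nabla_Hp\|\|v\|_{2,4}\|\rho\|_{2,4}
\le C\|\nabla_Hp\|\,\|v\|_{H^1}^{1/2}\|\rho\|^{1/2}J^{1/2}.
\]
By Young's inequality, for every $\eta>0$ and with $c$ independent of $\eta$,
\begin{equation}\label{B-L4}
\frac d{dt}\|\rho\|^2+cJ^2\le\eta\|\nabla_Hp\|^2+C_\eta\gamma\,(1+\|\rho\|^2).
\end{equation}

\medskip\noindent\textbf{Step 5. Conclusion.}
Add to \eqref{B-pressure} a small multiple $\alpha$ of \eqref{B-vertical}, and
absorb the pressure term and $\gamma^{1/2}K$. The right side becomes
$C(J^2+\gamma)$. Add a large multiple $\beta$ of \eqref{B-L4} to absorb $J^2$,
and then choose $\eta$ small. For
$y=1+\mu+\alpha\|v_\sigma\|^2+\beta\|\rho\|^2$ we obtain
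\[
y'+c(J^2+K^2)\le C\gamma y.
\]
Since $y(0)$ is controlled by $\|v_0\|_{H^1}$, Gronwall's inequality bounds
$\sup\|v_\sigma\|$ and $\int(J^2+K^2)\,dt$. Finally, by
Lemma~\ref{lem:products},
\[
\|L_vv\|\le CJ+C\|\omega\|_{\infty,4}\|v_\sigma\|_{2,4}
\le CJ+C\big(\|v\|_{H^1}\|v\|_{H^2}\|v_\sigma\|K\big)^{1/2}.
\]
Testing \eqref{forced} with $\mathcal Av$ and using (F1) therefore gives
\[
\frac d{dt}\|\mathcal A^{1/2}v\|^2+\|\mathcal Av\|^2
\le C\big(\|G\|^2+J^2\big)+C\|v_\sigma\|^2K^2\|\mathcal A^{1/2}v\|^2.
\]
Gronwall's inequality bounds $v$ in $L^\infty V\cap L^2D(\mathcal A)$, and the
equation then bounds $v_t$ in $L^2H$. This proves Lemma~\ref{lem:velocity}.\qed

\begin{thebibliography}{HSW21}

\bibitem[Ado92]{Adolfsson} V.~Adolfsson, $L^2$-integrability of second order
derivatives for Poisson's equation in nonsmooth domains, \emph{Math. Scand.}
70 (1992), 146--160.

\bibitem[Bie56]{Bielecki} A.~Bielecki, Une remarque sur la m\'ethode de
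Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations
diff\'erentielles ordinaires, \emph{Bull. Acad. Polon. Sci. Cl. III} 4 (1956),
261--264.

\bibitem[CLT14]{CLT} C.~Cao, J.~Li and E.~S.~Titi, Global well-posedness of
strong solutions to the 3D primitive equations with horizontal eddy
diffusivity, \emph{J. Differential Equations} 257 (2014), 4108--4132.

\bibitem[CT07]{CT} C.~Cao and E.~S.~Titi, Global well-posedness of the
three-dimensional viscous primitive equations of large scale ocean and
atmosphere dynamics, \emph{Ann. of Math.} 166 (2007), 245--267.

\bibitem[Gal11]{Galdi} G.~P.~Galdi, \emph{An Introduction to the Mathematical
Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed.,
Springer, 2011.

\bibitem[GRR04]{GRR} F.~Guill\'en-Gonz\'alez, M.~A.~Rodr\'iguez-Bellido and
M.~A.~Rojas-Medar, Hydrostatic Stokes equations with non-smooth data for mixed
boundary conditions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 21
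(2004), 807--826.

\bibitem[GT01]{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, Springer, 2001.

\bibitem[HK16]{HK} M.~Hieber and T.~Kashiwabara, Global strong well-posedness of
the three dimensional primitive equations in $L^p$-spaces, \emph{Arch. Ration.
Mech. Anal.} 221 (2016), 1077--1115.

\bibitem[HSW21]{HSW} A.~Hussein, M.~Saal and M.~Wrona, Primitive equations with
horizontal viscosity: the initial value and the time-periodic problem for
physical boundary conditions, \emph{Discrete Contin. Dyn. Syst.} 41 (2021);
arXiv:1902.03186.

\bibitem[KZ07]{KZ} I.~Kukavica and M.~Ziane, On the regularity of the primitive
equations of the ocean, \emph{Nonlinearity} 20 (2007), 2739--2753.

\bibitem[LM72]{LM} J.-L.~Lions and E.~Magenes, \emph{Non-Homogeneous Boundary
Value Problems and Applications}, Vols.~I--II, Springer, 1972.

\bibitem[LTW92]{LTW} J.-L.~Lions, R.~Temam and S.~Wang, On the equations of the
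large-scale ocean, \emph{Nonlinearity} 5 (1992), 1007--1053.

\bibitem[LY22]{LY} J.~Li and G.~Yuan, Global well-posedness of $z$-weak
solutions to the primitive equations without vertical diffusivity,
\emph{J. Math. Phys.} 63 (2022); arXiv:2107.07688.

\bibitem[Tem75]{Temam} R.~Temam, On the Euler equations of incompressible
perfect fluids, \emph{J. Funct. Anal.} 20 (1975), 32--43.

\bibitem[WZ26]{WZ} Q.~Wang and M.~Ziane, Global well-posedness and persistence
of $H^2$ regularity for the three-dimensional primitive equations with
horizontal and topography-adapted thermal diffusion, arXiv:2610.14555 (2026).

\bibitem[Zia95]{Ziane} M.~Ziane, Regularity results for Stokes type systems,
\emph{Appl. Anal.} 58 (1995), 263--292.

\end{thebibliography}
\end{document}
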